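\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ow}{\operatorname{Op}^{w}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cN}{{\cal N}}
\begin{document}

\title{Quantum Chaos, Classical Relaxation and the Generic Failure of
Random Matrix Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that a gap in the Perron--Frobenius spectrum forces
an individual quantum system to have random matrix level statistics.
We prove that for Weyl quantized Hamiltonians of finite smoothness this
implication fails on a residual set. The Hamiltonians are independent of
$\hbar$ and share the same exponentially mixing flow near the energy
shell. For $d\ge2$ degrees of freedom and an energy band of width
$\hbar^\kappa$, we find the sharp Sobolev threshold $d+\kappa/2$. At and
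above it, the part of the Hamiltonian lying inside the shell has no effect
on the statistics. Below it, a generic Hamiltonian shows complete level
clustering along a sequence $\hbar\to0$. If the unperturbed spectrum is
uniform on large multiples of the mean spacing, a generic Hamiltonian
shows every admissible statistic. For $d\ge4$ the failure is also generic
in a $C^2$-open set of Anosov Hamiltonians.
\end{abstract}
\maketitle

Random matrix theory (RMT)~\cite{Mehta} describes spectral fluctuations
without reference to the details of a Hamiltonian. Bohigas, Giannoni and
Schmit (BGS)~\cite{BGS} conjectured that it applies to single systems with
a chaotic classical limit. On this view the classical motion, together
with the symmetry class, fixes the statistics on the scale of the mean
level spacing.

Theoretical support has come from two directions. One is the summation over
periodic orbits~\cite{Berry,Orbits}. The other is the ballistic
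$\sigma$-model of Andreev, Agam, Simons and Altshuler~\cite{AASA}. Using
only an average over energy, they concluded that RMT holds whenever the
Perron--Frobenius spectrum has a gap, and that the corrections to RMT are
also determined by that spectrum.

Some qualification is known to be necessary. Arithmetic
surfaces~\cite{Arith} and quantized cat maps~\cite{Cat} are exceptions, and
Zirnbauer~\cite{Zirnbauer} argued that the saddle point approximation needs
an additional average over noise. The exceptions owe their existence to
special symmetries, so the conjecture is now stated for ``generic''
systems. Rigorous positive results give this word a probabilistic meaning.
Moy~\cite{Moy} obtained RMT fluctuations on scales down to order
$\hbar/|\log\hbar|$ for most random perturbations of an Anosov system. The
scale of the spacing has recently been reached for random regular
graphs~\cite{Graphs}.

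In this letter we prove that the conclusion of Ref.~\cite{AASA} is false
for topologically generic Hamiltonians of finite smoothness, and we locate
the exact Sobolev regularity at which the mechanism of failure disappears.
No symmetry is involved. The counterexamples form a residual set, that is, a
set containing a countable intersection of open dense sets.

The closest precedent known to us is Sarnak's theorem~\cite{Sarnak} on the
integrable side: almost every flat two-torus has Poisson pair correlation,
while a topologically generic one has no limiting statistics. Cohen and
Goon~\cite{Cohen} gave numerical evidence against the BGS conjecture for
specially constructed Hamiltonians. Chatterjee and Galkowski~\cite{CG}
altered the eigenfunctions of a Laplacian by small operator perturbations.
It is of course easy to alter a spectrum by adding a suitable function of
the Hamiltonian, chosen anew for each $\hbar$. Our task is to obtain the
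effect from one fixed function on phase space.

We use the fact that Weyl quantization couples two momenta through the
value of the Hamiltonian at their midpoint. If both momenta lie on the
energy shell, the midpoint can lie inside it, where the classical motion at
that energy never goes. Mixing makes this coupling sufficient to steer most
levels individually. After stating the results, we first show that a
sufficiently smooth coupling has no effect. We then construct a rougher one
that rearranges the levels at will. Finally we use Baire's theorem to pass
to a single Hamiltonian.

Let $M$ be a closed connected manifold of negative curvature and dimension
$d\ge2$, and write $x=(q,p)$ for points of $T^*M$. For a real, compactly
supported function $f$ put
\begin{equation}
H_f=|p|^2+f,\qquad \hat H_f=-\hbar^2\nabla^2+\Op(f).
\end{equation}
Here $\Op(f)=\sum_j\chi_j\Ow(\varphi_jf)\chi_j$ is the usual Weyl
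quantization on a manifold~\cite{Zworski}. The $\varphi_j$ form a finite
partition of unity, each cutoff $\chi_j$ is supported in a chart and equals
one near ${\rm supp}\,\varphi_j$, and wave functions are treated as
half-densities. In a chart $\Ow(F)$ has the kernel
\begin{equation}
\int\frac{d^dp}{(2\pi\hbar)^d}\,e^{ip(q-q')/\hbar}
F\Big(\frac{q+q'}2,p\Big).
\end{equation}
By Plancherel's theorem, and by expanding $F$ in plane waves,
\begin{align}
\|\Ow(F)\|_\HS&=(2\pi\hbar)^{-d/2}\|F\|_{L^2},\label{hs}\\
\|\Ow(F)\|&\le C\|F\|_{H^s}\qquad(s>d),\label{op}
\end{align}
where HS denotes the Hilbert--Schmidt norm and $H^s$ is the Sobolev space.
Thus $\hat H_f$ is self-adjoint for $f\in L^2$. At fixed $\hbar$ its levels
$E_1(f)\le E_2(f)\le\cdots$ depend continuously on $f$.

Fix a bounded open set $\Omega\subset T^*M$ and a point
$(q_0,p_0)\in\Omega$, and choose the partition so that $\varphi_1=1$ near
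$q_0$. Let $X$ be the completion of the real functions in
$C_c^\infty(\Omega)$, either in $H^s$ with $s>d$ or in $C^r$ with $r\ge0$.
We consider the shell $H_f=1$ and two open families $\cU\subset X$.

(I) The closure of $\Omega$ lies in $\{|p|^2<1-3\epsilon\}$ for some
$\epsilon>0$, and $\cU=\{f:\sup|f|<\epsilon\}$. The set $\Omega$ may be an
arbitrarily small ball. At all energies above $1-2\epsilon$, the flow of
every $H_f$ is exactly the geodesic flow. Its correlations decay
exponentially~\cite{Liverani}, so the hypothesis of Ref.~\cite{AASA} holds.
All these systems have the same periodic orbits and the same
Perron--Frobenius spectrum on the shell.

(II) Here $d\ge4$, $|p_0|=1$, $X$ is a $C^r$ space with $r\ge2$, and $\cU$
is a small ball about zero. The set $\Omega$ may contain the whole shell.
By structural stability the flow on the shell is Anosov and orbit
equivalent to the geodesic flow. A smooth volume preserving Anosov flow is
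mixing unless it is a suspension~\cite{Anosov}. The geodesic flow has no
global cross section, since a closed geodesic and its reverse have opposite
homology classes. Hence the flow is mixing for smooth $f\in\cU$.

In both families the shell contains two points $x_\pm=(q_0,p_\pm)$ whose
midpoint is in $\Omega$. In (I) take $p_\pm=p_0\pm v$ with $v\perp p_0$ and
$|v|^2=1-|p_0|^2$. In (II) take $p_+=p_-$ close to $p_0$.

The mean spacing $\Delta\asymp\hbar^d$ is defined by
\begin{equation}
\Delta^{-1}=(2\pi\hbar)^{-d}\int dx\,\delta\big(1-H_f(x)\big).
\end{equation}
It is constant on $\cU$ in (I) and continuous in (II). Fix $0<\kappa<1$
and average over the band
\begin{equation}
I=[1-\hbar^\kappa,1+\hbar^\kappa],\qquad
N=|I|/\Delta\asymp\hbar^{\kappa-d}.
\end{equation}
As in Ref.~\cite{AASA}, $1\ll N\ll1/\Delta$. Let $\cP_\hbar(f)$ be the law
of the configuration $\{(E_n(f)-E)/\Delta\}_n$, with multiplicities, when
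$E$ is uniform in $I$. Configurations carry the vague topology, and
$\varrho$ denotes a metric for weak convergence of their laws.

We call $\cQ$ a \emph{limit statistic} of $f$ if, along some sequence
$\hbar\to0$, $\cP_\hbar(f)\to\cQ$ and $I$ contains $N+o(N)$ levels. A limit
statistic is translation invariant, and by Fatou's lemma its intensity is
at most one. We call any law with these two properties \emph{admissible}.
It is \emph{uniform} if the number $\cN(L)$ of points in $[0,L]$ satisfies
$\cN(L)/L\to1$ in probability as $L\to\infty$. The three Wigner--Dyson
processes and the Poisson process are uniform. The BGS conjecture predicts
that a Wigner--Dyson process is the only limit statistic.

With $s_c=d+\kappa/2$, our results are as follows.

(A) \emph{In family (I), every $f\in\cU\cap H^{s_c}$ has the same limit
statistics as the Laplacian.}

(B) \emph{In either family, let $X$ be $H^s$ with $d<s<s_c$, or $C^r$ with
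$r<(d+\kappa)/2$. For a residual set of $f\in\cU$, the empty configuration
is a limit statistic. Along the corresponding sequence the spacing
distribution tends to a point mass at zero, and the smoothed two-level
correlator diverges.}

(C) \emph{For $X$ as in (B), suppose that the smooth $f$ having a uniform
limit statistic are dense in $\cU$. Then, for a residual set of $f\in\cU$,
the limit statistics are exactly the admissible laws.}

Statements (A) and (B) are unconditional. By (A), the hypothesis of (C)
holds in family (I) as soon as the Laplacian has one uniform limit
statistic. In particular it follows from the BGS conjecture for $M$.

Besides the standard semiclassical calculus~\cite{Zworski}, we use two
known results. The first is the Hoffman--Wielandt inequality~\cite{Kato}:
if $K$ is self-adjoint, bounded below and has compact resolvent, and
$Z=Z^\dagger$, then the ordered eigenvalues obey
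\begin{equation}
\sum_n|E_n(K+Z)-E_n(K)|^2\le\|Z\|_\HS^2.\label{hw}
\end{equation}
The second is the microlocal Weyl law~\cite{Weyl}. Let $f\in\cU$ be smooth
and let $u_n$ be orthonormal eigenfunctions of $\hat H_f$. Let $A$ be a
constant plus a compactly microlocalized pseudodifferential operator, with
principal symbol $a$. Then, uniformly for $E$ near $1$,
\begin{equation}
\sum_{E_n\le E}\langle u_n,Au_n\rangle
=\int_{H_f\le E}\frac{a\,dx}{(2\pi\hbar)^d}+O(\hbar^{1-d}).\label{weyl}
\end{equation}
Since $\hbar^{1-d}=o(N)$, the band contains $N+o(N)$ levels, and only
$o(N)$ of them lie within $O(\Delta)$ of its ends. Equation~(\ref{weyl})
also gives quantum ergodicity in the band~\cite{QE}:
\begin{equation}
\frac1N\sum_{E_n\in I}|\langle u_n,Au_n\rangle-\mu(a)|^2\to0,\label{qe}
\end{equation}
where $\mu$ is the normalized Liouville measure on the shell. Indeed,
$A-\mu(a)$ may be replaced by its time average $A_T$ over $[0,T]$, and
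$|\langle u_n,A_Tu_n\rangle|^2\le\langle u_n,A_T^\dagger A_Tu_n\rangle$. By
Egorov's theorem and Eq.~(\ref{weyl}), the mean of the right side tends to
the squared $L^2(\mu)$ norm of the classical time average. This vanishes as
$T\to\infty$.

We begin with (A). In each chart split $F=\varphi_jf$ into slow and fast
parts,
\begin{equation}
F'=\beta(-i\hbar\partial_x/c)F,\qquad F''=F-F'.
\end{equation}
Here $\beta$ is smooth, real and even, is supported in the unit ball, and
equals one near zero. The constant $c$ is small and fixed. Write
$\Op(f)=T'+T''$ accordingly. By dominated convergence,
$\|F''\|_{H^{s_c}}\to0$ and $\|F''\|_{L^2}=o(\hbar^{s_c})$. Hence
$\|T''\|\to0$ and
\begin{equation}
\|T''\|_\HS^2=o(\hbar^{2s_c-d})=o(N\Delta^2).\label{fast}
\end{equation}
For smooth $f$ one has $\|\Op(f)\|\le\sup|f|+o(1)$, and Eq.~(\ref{op})
extends this to $f\in H^{s_c}$. Therefore $\|T'\|<\epsilon$ for small
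$\hbar$.

The slow part cannot reach the shell. To see this, choose
$b_0\in C_c^\infty$ equal to one within distance $2c$ of ${\rm supp}\,F$.
For small $c$ we may take it supported over the chart and in
$\{|p|^2<1-5\epsilon/2\}$. With $b=1-b_0$, the Weyl symbol of
$\Ow(b)\Ow(F')$ is exactly
\begin{equation}
\int\frac{dy\,d\zeta}{(2\pi\hbar)^{2d}}\,e^{i\zeta(x-y)/\hbar}
\beta(\zeta/c)\,b(x+J\zeta/2)\,F(y),
\end{equation}
where $J$ is the symplectic matrix. The integrand vanishes unless
$|x-y|\ge3c/2$. Integration by parts in $\zeta$ shows that this symbol is
$O(\hbar^\infty)$ in $L^2$, meaning smaller than every power of $\hbar$.
Let $\Theta$ be the spectral projector of $\hat H_0$ on
$(1-2\epsilon,\infty)$. The functional calculus gives
$\|\Theta\chi_j\Ow(b_0)\|=O(\hbar^\infty)$. Together these estimates yield
$\|\Theta T'\|_\HS=O(\hbar^\infty)$.

It follows that $\hat H_f=K+Z$, where
\begin{equation}
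K=\hat H_0+(1-\Theta)T'(1-\Theta),\quad \|Z\|_\HS^2=o(N\Delta^2).
\end{equation}
The operator $K$ equals $\hat H_0$ on the range of $\Theta$, and lies below
$1-\epsilon$ on the complement. Put $\bar E_n=\max(E_n,1-\epsilon)$. Then
Eq.~(\ref{hw}) gives
\begin{equation}
\sum_n|\bar E_n(f)-\bar E_n(0)|^2=o(N\Delta^2).\label{rigid}
\end{equation}
So, apart from $o(N)$ exceptions, the levels near $I$ move by $o(\Delta)$.
An exceptional level affects a bounded part of the configuration only for a
fraction $O(1/N)$ of the energies $E$. Hence such a change alters no limit
statistic, and (A) is proved.

Below the threshold the levels can be steered. The precise statement, on
which (B) and (C) both rest, is the following.

(R) \emph{Fix a smooth $f\in\cU$, $L\ge1$ and $0<\theta<1/2$. For each
$\hbar$ prescribe real shifts $|\delta_n|\le L\Delta$, with $\delta_n=0$ for
$E_n\notin I$. Then, for small $\hbar$, there is a real
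$g\in C_c^\infty(\Omega)$ with
\begin{align}
\|g\|_{H^s}&=O(\hbar^{s_c-s}),\label{gs}\\
\|g\|_{C^r}&=O(\hbar^{(d+\kappa)/2-r}|\log\hbar|^{1/2}),\label{gr}
\end{align}
such that the levels of $\hat H_{f+g}$ can be listed as
$E_n+\delta_n'+e_n$. Here $|\delta'_n|\le L\Delta/\theta$,
$\delta_n'=\delta_n$ for all but $2\theta N$ indices, and
$\sum_ne_n^2=o(N\Delta^2)$.}

In the proof, constants may depend on $f$, $L$ and $\theta$. We first
randomize the shifts, so that their contributions to the symbol cancel as
in a random trigonometric polynomial~\cite{SZ}. Independently for each $n$,
set
\begin{equation}
\delta_n'=\begin{cases}\delta_n&\text{with probability }1-\theta,\\
-\delta_n(1-\theta)/\theta&\text{with probability }\theta.\end{cases}
\end{equation}
These variables have mean zero. With probability tending to one, at most
$2\theta N$ of them differ from $\delta_n$. The operator
\begin{equation}
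B=\sum_n\delta_n'|u_n\rangle\langle u_n|,\qquad
\|B\|_\HS\le C\Delta\sqrt N,
\end{equation}
produces the shifts $\delta'_n$ exactly, but it is spread over the whole of
phase space. To localize it, choose real bump functions $a_\pm$ supported
very near $x_\pm$, with $\mu(a_\pm)=1$. Let $\chi_0(q)$ be a real cutoff
that equals one near their supports and is supported where $\varphi_1=1$.
Define
\begin{equation}
A_\pm=\chi_0\Ow(a_\pm)\chi_0,\quad
Y=\tfrac12(A_+BA_-+A_-BA_+).
\end{equation}
The kernel of $Y$ lies within one chart, so $Y$ has a real Weyl symbol $G$
there.

We check that $G$ is concentrated in $\Omega$. One has
$G(x)=2^d\,{\rm Tr}({\cal I}_xY)$, where the unitary involution
${\cal I}_x$ is the phase space reflection about $x$. Conjugation by
${\cal I}_x$ turns a Weyl symbol $a(y)$ into $a(2x-y)$. The symbols of
$A_\pm$ are $a_\pm+O(\hbar^\infty)$, and a product of operators with
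separated supports is negligible. Hence, for every $k$,
\begin{equation}
\|A_\mp{\cal I}_xA_\pm\|=O\big(\hbar^k(1+|x|)^{-k}\big)
\end{equation}
outside any fixed neighborhood of
$\frac12({\rm supp}\,a_++{\rm supp}\,a_-)$. For small supports this set of
midpoints lies in $\Omega$, over the region $\varphi_1=1$. Take
$\psi\in C_c^\infty(\Omega)$, supported over that region and equal to one
near the set of midpoints, and put $g=\psi G$. The trace norm of $B$ is
bounded, so Eq.~(\ref{hs}) gives
\begin{equation}
\|\Op(g)-Y\|_\HS=O(\hbar^\infty).\label{loc}
\end{equation}

Next we bound the derivatives of $g$. Differentiating a Weyl symbol amounts
to taking a commutator with $q$ or $-i\hbar\partial_q$ and dividing by
$\hbar$. Any fixed product of these operators with $A_\pm$ is bounded
uniformly in $\hbar$. For a derivative of order $k$, Eq.~(\ref{hs})
therefore gives
\begin{equation}
\|\partial^kG\|_{L^2}\le C\hbar^{d/2-k}\Delta\sqrt N\le C\hbar^{s_c-k}.
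\end{equation}
Interpolation yields Eq.~(\ref{gs}).

For Eq.~(\ref{gr}) write $G=\sum_n\delta_n'w_n$, where $w_n$ is the real
part of the symbol of $|A_+u_n\rangle\langle A_-u_n|$. The symbol of
$|v\rangle\langle v'|$ is bounded by $2^d\|v\|\|v'\|$, so
$|\partial^kw_n|\le C\hbar^{-k}$. At a fixed point, Hoeffding's inequality
shows that
\begin{equation}
|\partial^kG(x)|\le C_1\hbar^{-k}\Delta\sqrt{N|\log\hbar|}
\end{equation}
except with probability $2\hbar^{c_1C_1^2}$, for some $c_1>0$. For large
$C_1$ this holds simultaneously on a grid of mesh $\hbar^{d+1}$ covering
${\rm supp}\,\psi$, and for all $k\le r+1$, with probability tending to
one. Between grid points $\partial^kG$ varies by at most
$CN\Delta\hbar^{d-k}\le C\Delta\hbar^{-k}$. Since
$\Delta\sqrt N\asymp\hbar^{(d+\kappa)/2}$, interpolation gives
Eq.~(\ref{gr}).

It remains to show that $Y$ moves the levels as $B$ does. This is where
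mixing enters, through the spreading of off-diagonal matrix elements
studied by Zelditch~\cite{Zelditch}. Put $\eta=\hbar^{1+\kappa/4}$. Let
$\Pi$ keep the matrix elements with $|E_l-E_m|\le\eta$ and set the others
to zero. We claim that the expectation over the random shifts satisfies
\begin{equation}
\mathbb E\|\Pi Y-B\|_\HS^2=o(N\Delta^2).\label{near}
\end{equation}

Write $A_\pm'=A_\pm-1$. Let $\nu_n^\pm$ be the spectral measure of
$\hat H_f$ in the vector $A_\pm'u_n$, and let $\omega_n^\pm$ be the largest
mass it gives to an interval of length $2\eta$. We have $\Pi B=B$ and
\begin{equation}
A_+BA_--B=A_+BA_-'+A_+'B .
\end{equation}
Because the $\delta_n'$ are independent and centered,
$\mathbb E\|\Pi(A_+BA_-')\|_\HS^2$ equals
\begin{equation}
\sum_n\mathbb E\,\delta_n'^2\!\!\sum_{|E_l-E_m|\le\eta}\!\!
|\langle u_l,A_+u_n\rangle|^2|\langle u_n,A_-'u_m\rangle|^2 .
\end{equation}
Summing over $m$ and then over $l$ bounds this by
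$C\Delta^2\sum_{E_n\in I}\omega_n^-$. Directly from the definition,
$\|\Pi(A_+'B)\|^2_\HS\le C\Delta^2\sum_{E_n\in I}\omega_n^+$. The other half
of $Y$ is the adjoint of the first. By the Cauchy--Schwarz inequality it is
thus enough to prove that the mean of $(\omega_n^\pm)^2$ over the band tends
to zero.

Drop the sign $\pm$ and let $k_T(t)=T^{-1}(1-|t|/T)_+$. The transform
$\int k_T(t)e^{itE/\hbar}dt$ is nonnegative. Since $\eta/\hbar\to0$, it
exceeds $1/2$ on $|E|\le2\eta$ when $T$ is fixed and $\hbar$ is small.
Therefore
\begin{align}
\omega_n^2&\le2\int dt\,k_T(t)\Big|\int e^{itE/\hbar}d\nu_n(E)\Big|^2
\nonumber\\
&=2\int dt\,k_T(t)\,|\langle u_n,A'A'(t)u_n\rangle|^2,
\end{align}
where $A'(t)=e^{it\hat H_f/\hbar}A'e^{-it\hat H_f/\hbar}$. Apply Egorov's
theorem and Eq.~(\ref{qe}) to $A'A'(t)$. By dominated convergence,
\begin{equation}
\limsup_{\hbar\to0}\frac1N\sum_{E_n\in I}\omega_n^2
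\le2\int dt\,k_T(t)\,|{\cal C}(t)|^2 ,
\end{equation}
where ${\cal C}(t)$ is the classical autocorrelation function of $a-1$ on
the shell. This observable has mean zero and the flow is mixing, so the
right side vanishes as $T\to\infty$. This proves Eq.~(\ref{near}).

By Markov's inequality we can now fix one realization of the shifts for
which $\|\Pi Y-B\|_\HS^2=o(N\Delta^2)$ and all the preceding bounds hold.
The distant matrix elements $Y'=Y-\Pi Y$ are removed by a Schrieffer--Wolff
rotation~\cite{SW}. Define $S_{lm}=Y'_{lm}/(E_l-E_m)$ for
$|E_l-E_m|>\eta$, and $S_{lm}=0$ otherwise. Then $S$ is anti-Hermitian,
$[\hat H_f,S]=Y'$, and
\begin{equation}
\|S\|\le\|Y\|_\HS/\eta\le C\hbar^{(d-2)/2+\kappa/4}\to0 .
\end{equation}
The commutator is bounded, so $e^{tS}$ preserves the domain of $\hat H_f$.
Differentiating $e^{tS}\hat H_fe^{-tS}$ in $t$ gives
\begin{align}
e^S(\hat H_f+Y)e^{-S}={}&\hat H_f+e^SYe^{-S}\nonumber\\
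&-\int_0^1dt\,e^{tS}Y'e^{-tS}.
\end{align}
The right side differs from $\hat H_f+\Pi Y$ by at most
$4\|S\|\|Y\|_\HS=o(\Delta\sqrt N)$ in Hilbert--Schmidt norm. Together with
Eq.~(\ref{loc}), this shows that $\hat H_{f+g}$ is unitarily equivalent to
$\hat H_f+B+Z$ with $\|Z\|_\HS^2=o(N\Delta^2)$. Equation~(\ref{hw})
completes the proof of (R).

We now choose the shifts so as to approximate a target law $\cQ$. For (B),
$\cQ$ is the empty configuration and $f\in\cU$ is any smooth function. For
(C), $\cQ$ is any admissible law, $f$ is smooth, and $\hbar$ runs through a
sequence giving a uniform limit statistic of $f$.

Given $\tau>0$, there are arbitrarily large $L$ and patterns
${\cal Z}\subset[0,L)$ of at most $(1+\tau)L$ points with the following
property. The periodic repetition of ${\cal Z}$, shifted at random, has a
law $\cQ_{\cal Z}$ with $\varrho(\cQ_{\cal Z},\cQ)<\tau$. For (B) take
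${\cal Z}$ empty. For (C), concatenate many independent samples of $\cQ$
restricted to a long interval $[0,\ell)$. A bounded test interval meets a
junction with probability $O(1/\ell)$, and the law of large numbers gives
both the approximation and the bound on the number of points.

Divide $I$ into cells of length $L\Delta$, leaving incomplete end cells
untouched. In each cell assign the levels to the points of a scaled copy of
${\cal Z}$, one level per point, until either runs out. Assign any surplus
levels to the left end of the cell. All these shifts are at most $L\Delta$.
In case (B) no point of ${\cal Z}$ is left unfilled. In case (C), take $L$
so large that the mean of $(1-\cN(L)/L)_+$ under the uniform limit statistic
is below $\tau$. Averaging over the offset of the cells shows that, for some
offset, at most $(2\tau+o(1))N$ points are left unfilled.

Apply (R) to these shifts. Within $I$, the numbers $E_n+\delta_n'$ differ
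from the periodic pattern only at the unfilled points, at the left ends of
the cells, and at the intended and actual positions of the levels with
$\delta'_n\ne\delta_n$. The number of such sites is at most
\begin{equation}
\big(2\tau+1/L+4\theta+o(1)\big)N.\label{defects}
\end{equation}
The probability of finding one of them within $k\Delta$ of $E$ is at most
$2k$ times the bracket in Eq.~(\ref{defects}). As after Eq.~(\ref{rigid}),
the errors $e_n$ have no effect in the limit. For the spaces $X$ in (B),
Eqs.~(\ref{gs}) and (\ref{gr}) give $g\to0$ in $X$, and in particular
$\Delta(f+g)/\Delta(f)\to1$. The band still contains $N+o(N)$ levels, since
only $o(N)$ levels move by more than $(L/\theta+1)\Delta$. Taking $\tau$,
$1/L$ and $\theta$ small, and then $\hbar$ small, we make both $\|g\|_X$ and
$\varrho(\cP_\hbar(f+g),\cQ)$ as small as we please.

So far $g$ depends on $\hbar$. To remove this dependence, let
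${\cal O}_{\cQ,k}$ be the set of $f\in\cU$ for which some $\hbar<1/k$
satisfies three conditions: $\varrho(\cP_\hbar(f),\cQ)<1/k$, the interior of
$I$ contains more than $(1-1/k)N$ levels, and $I$ contains fewer than
$(1+1/k)N$ levels. This set is open, because the levels and $\Delta$ are
continuous in $f$ at fixed $\hbar$. We have just shown that it is dense. By
Baire's theorem $\bigcap_k{\cal O}_{\cQ,k}$ is residual and dense in $\cU$,
and each of its members has $\cQ$ as a limit statistic. For (C) we
intersect further over a countable dense set of admissible laws. The limit
statistics of a given $f$ form a closed set of admissible laws, so (C)
follows.

To finish (B), consider a sequence along which the configuration becomes
empty. For each $t>0$, the number of spacings in $I$ exceeding $t\Delta$ is
at most $(N/t)\,{\rm Prob}[\cN(t)\ge1]=o(N)$. Thus the spacing distribution
concentrates at zero. The number of points in $[-1,1]$ tends to zero in
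probability, while its mean is at least $1-o(1)$. By the Cauchy--Schwarz
inequality its second moment diverges. This moment is the density
correlator $\langle\rho(E)\rho(E')\rangle$ integrated over a bounded region
in units of $\Delta$, which is finite in RMT. The divergence persists for
the Gaussian average of width $\hbar^\kappa$ used in Ref.~\cite{AASA},
because that weight dominates a fixed multiple of the uniform weight on $I$.

The failure does not rely on breaking time reversal invariance. In family
(I), let $\Omega$ be symmetric under $p\to-p$, let $p_0=0$, and restrict $X$
to functions even in $p$. Choose the $u_n$ real, $\psi$ even, and
$a_-(q,p)=a_+(q,-p)$. Then $Y$ is real and $g$ is even, so (B) and (C) hold
within the time reversal invariant class.

In conclusion, a gap in the Perron--Frobenius spectrum does not imply RMT
statistics, even for topologically generic Hamiltonians. For changes of the
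Hamiltonian inside the energy shell, the statistics are stable exactly when
the Sobolev exponent is at least $d+\kappa/2$. Below this value the BGS
conjecture for the Laplacian would itself imply that one generic
Hamiltonian displays Poisson statistics, all three Wigner--Dyson statistics
and every other admissible law, each along its own sequence of $\hbar$.

The construction uses finite smoothness and the midpoint rule of Weyl
quantization. It does not decide the conjecture for $C^\infty$ Hamiltonians
or for perturbations by a potential. In the $C^r$ scale it leaves open the
range between $(d+\kappa)/2$ and $d+\kappa/2$. It is also compatible with
RMT holding almost surely for a natural measure, as proposed in
Ref.~\cite{Zirnbauer}. For the classes considered here, a valid form of the
conjecture cannot take ``generic'' in the topological sense.

\begin{thebibliography}{99}
\bibitem{Mehta} M.~L. Mehta, \emph{Random Matrices} (Academic Press, 1991).
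\bibitem{BGS} O.~Bohigas, M.-J. Giannoni, and C.~Schmit, Phys. Rev. Lett.
{\bf 52}, 1 (1984).
\bibitem{Berry} M.~V. Berry, Proc. R. Soc. A {\bf 400}, 229 (1985).
\bibitem{Orbits} M.~Sieber and K.~Richter, Phys. Scr. {\bf T90}, 128 (2001);
S.~M\"uller, S.~Heusler, P.~Braun, F.~Haake, and A.~Altland, Phys. Rev.
Lett. {\bf 93}, 014103 (2004).
\bibitem{AASA} A.~V. Andreev, O.~Agam, B.~D. Simons, and B.~L. Altshuler,
Phys. Rev. Lett. {\bf 76}, 3947 (1996).
\bibitem{Arith} E.~Bogomolny, B.~Georgeot, M.-J. Giannoni, and C.~Schmit,
Phys. Rev. Lett. {\bf 69}, 1477 (1992); W.~Luo and P.~Sarnak, Commun. Math.
Phys. {\bf 161}, 419 (1994).
\bibitem{Cat} J.~P. Keating, Nonlinearity {\bf 4}, 309 (1991); J.~P. Keating
and F.~Mezzadri, Nonlinearity {\bf 13}, 747 (2000).
\bibitem{Zirnbauer} M.~R. Zirnbauer, arXiv:chao-dyn/9812023.
\bibitem{Moy} J.~Moy, arXiv:2610.09869.
\bibitem{Graphs} Y.~He, J.~Huang, and X.~Wang, arXiv:2610.08127; OpenAI,
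\emph{GOE bulk universality for fixed-degree random regular graphs},
preprint (2026). See also P.~Bourgade and J.~Huang, arXiv:2607.07617.
\bibitem{Sarnak} P.~Sarnak, \emph{Values at integers of binary quadratic
forms}, CMS Conf. Proc. {\bf 21}, 181 (1997).
\bibitem{Cohen} T.~D. Cohen and G.~Goon, arXiv:0905.1040.
\bibitem{CG} S.~Chatterjee and J.~Galkowski, arXiv:1603.00597.
\bibitem{Zworski} M.~Zworski, \emph{Semiclassical Analysis} (AMS, 2012).
\bibitem{Liverani} D.~Dolgopyat, Ann. Math. {\bf 147}, 357 (1998);
C.~Liverani, Ann. Math. {\bf 159}, 1275 (2004).
\bibitem{Anosov} D.~V. Anosov, Proc. Steklov Inst. Math. {\bf 90} (1967);
J.~F. Plante, Amer. J. Math. {\bf 94}, 729 (1972).
\bibitem{Kato} T.~Kato, Commun. Math. Phys. {\bf 111}, 501 (1987). The form
used here follows by integrating $dE_n/dt=\langle u_n,Zu_n\rangle$ along
$K+tZ$ and applying Bessel's inequality.
\bibitem{Weyl} V.~Ivrii, \emph{Microlocal Analysis and Precise Spectral
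Asymptotics} (Springer, 1998); see also M.~Dimassi and J.~Sj\"ostrand,
\emph{Spectral Asymptotics in the Semi-Classical Limit} (Cambridge, 1999).
\bibitem{QE} A.~I. Shnirelman, Usp. Mat. Nauk {\bf 29}, 181 (1974);
Y.~Colin de Verdi\`ere, Commun. Math. Phys. {\bf 102}, 497 (1985);
S.~Zelditch, Duke Math. J. {\bf 55}, 919 (1987); B.~Helffer, A.~Martinez,
and D.~Robert, Commun. Math. Phys. {\bf 109}, 313 (1987).
\bibitem{SZ} R.~Salem and A.~Zygmund, Acta Math. {\bf 91}, 245 (1954).
\bibitem{Zelditch} S.~Zelditch, J. Funct. Anal. {\bf 140}, 68 (1996).
\bibitem{SW} J.~R. Schrieffer and P.~A. Wolff, Phys. Rev. {\bf 149}, 491
(1966).
\end{thebibliography}
\end{document}
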